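\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Exact conditions for forbidden activation levels in pulsed tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tunneling through a one-dimensional barrier with a pulsed point
scatterer is treated on the basis of the full Schr\"odinger equation.
We prove that freezing the Green function at the incident energy
causes an error that is bounded independently of the strength and the
duration of the pulse. In the frozen description of an opaque barrier,
every symmetric pulse has a sharp threshold for forbidden activation
levels, and we determine exactly which pulses never reach it. Decay
faster than $t^{-2}$ turns out to be sufficient but not necessary. For
strong pulses with exponential tails the spectrum is obtained in
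closed form, for any barrier and any switching time. It gives the true
depth of the levels, and it shows that any prescribed inelastic energy
can be made exactly forbidden.
\end{abstract}

\maketitle

A particle that crosses a changing barrier need not leave with the
energy it brought. This exchange has been studied from many sides
\cite{BL,Ivlev,Azbel,Kohlfurst}, and it underlies traversal times,
enhanced tunneling currents and elevator activation. It can also be
blocked by interference. Granot \cite{Granot} found that when a
repulsive point scatterer inside an opaque barrier is pulsed strongly,
certain outgoing energies are missing. His analysis replaces the Green
function by its value at the incident energy, which he justified for
slow pulses. From the family of pulses $1/(1+|t/\tau|^n)$ he concluded
that the effect requires decay faster than $t^{-2}$. Related
suppression, at special incident energies, has been found for
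oscillating scatterers and varying wells
\cite{Selected,Zangwill,Half}. Frozen scattering amplitudes have been
justified rigorously in the limit of slow driving
\cite{Martin,Avron}, and exact results exist for particular driven
point potentials \cite{Costin,Kramer}. To our knowledge, none of these
works decides which repulsive pulses forbid a level, or whether the
level is really empty.

This paper addresses both questions. A strong pulse closes the passage
for a while, and the waves created at the closing and at the reopening
interfere \cite{Granot}. They cancel only if they are opposite in
phase and also equal in size, and the frozen Green function does not
give their sizes exactly. We first bound its error for all strengths
and durations, eq.~(\ref{uniform}). We then replace the $t^{-2}$ rule
by a necessary and sufficient condition, eq.~(\ref{LK}), and show that
the full equation has exact zeros that violate the rule. Finally, we
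calculate the two waves without freezing, eq.~(\ref{main}), for a
class of pulses that includes the one studied numerically in
ref.~\cite{Granot}.

In units $\hbar=2m=1$ the system obeys
\begin{equation}
-\partial_x^2\psi+U(x)\psi+f(t)\delta(x)\psi=i\partial_t\psi .
\label{schro}
\end{equation}
By a barrier we mean any bounded $U\geq0$ of compact support with
$\int U>0$. By a pulse we mean any bounded integrable $f>0$. The
incident energy $\Omega$ and the outgoing energy $\omega$ lie in a
fixed compact window of positive energies, and
$\nu\equiv\omega-\Omega$. We write
$\hat y(E)=\int y(t)e^{iEt}dt$.

Following refs.~\cite{Azbel,Granot}, the scattering state is
\begin{equation}
\psi=\varphi_\Omega(x)e^{-i\Omega t}
+\varphi_\Omega(0)\int\frac{dE}{2\pi}\,\A(E)G_E^+(x)e^{-iEt},
\end{equation}
where $\varphi_\Omega$ is the stationary wave incident from the left
and $G_E^+$ is the outgoing Green function with source at $x=0$. Put
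$K(E)\equiv-G_E^+(0)$ and $V\equiv1/f$, and let $\K$ be the operator
that multiplies $\hat y(E)$ by $K(E)$. Substitution in
eq.~(\ref{schro}) gives, for $q\equiv f\psi(0,t)/\varphi_\Omega(0)$,
\begin{equation}
(V+\K)q=e^{-i\Omega t},\qquad \A=\hat q .
\label{q}
\end{equation}

The barrier enters only through $K$. Let $\chi_\pm$ be the stationary
solutions of energy $z=k^2$ that equal $e^{\pm ikx}$ for large $\pm x$.
Then $1/K=\chi_-'/\chi_--\chi_+'/\chi_+$ at $x=0$. For $z\leq0$ the
$\chi_\pm$ are positive and convex, and $0<K<\infty$. For $z>0$ they
carry the currents $\pm k$, so they have no zeros and
\[
{\rm Im}\,(1/K)=-k\left(|\chi_+(0)|^{-2}+|\chi_-(0)|^{-2}\right)<0 .
\]
The $\chi_\pm$ are entire in $k$, and their Volterra equations give
$1/K=-2ik+O(1)$ for large $|k|$ with ${\rm Im}\,k\geq-1$. Also,
${\rm Im}\,K>0$ for ${\rm Im}\,z>0$. With the maximum principle and
Cauchy's estimate, it follows that $K$ is analytic at real $E\neq0$
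and that, for ${\rm Im}\,z\geq0$,
\begin{equation}
|K(z)|\asymp(1+|z|)^{-1/2},\qquad
0\leq\theta(z)\equiv\arg K(z)\leq\theta_0<\pi,\qquad
|K'(E)|\leq C|E|^{-1/2}.
\label{K}
\end{equation}
The factors $\varphi_\Omega(0)\propto\chi_+(0)$ and
$G_\omega^+(x>0)=-K\chi_+(x)/\chi_+(0)$ never vanish. Hence a level
$\omega\neq\Omega$ is \emph{exactly forbidden} precisely when
$\A(\omega)=0$. For a rectangular barrier of height $U_0$ on $|x|<L$,
\begin{equation}
K=\frac{\coth[\kappa L-i\arctan(k/\kappa)]}{2\kappa},\qquad
\kappa=\sqrt{U_0-z},
\label{rect}
\end{equation}
so that $\theta(\Omega)=O(e^{-2\kappa L})$ for $\Omega<U_0$. In general
we use the smallness of $\theta(\Omega)$ as the measure of opacity.

The inequality $\theta_0<\pi$ makes eq.~(\ref{q}) stable at every
strength. Functions with $\int V|y|^2<\infty$ lie in $L^1\cap L^2$, and
we give them the norm
\[
\|y\|^2=\int V|y|^2dt+\int|K||\hat y|^2\frac{dE}{2\pi}.
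\]
With $c\equiv\cos(\theta_0/2)>0$, eq.~(\ref{K}) implies
${\rm Re}\,[e^{-i\theta_0/2}\int\bar y(V+\K)y\,dt]\geq c\|y\|^2$. By
the Lax--Milgram lemma, $(V+\K)y=r_1+r_2$ has a unique solution, and
\begin{equation}
c\|y\|\leq\Big(\int f|r_1|^2dt\Big)^{1/2}
+\Big(\int\frac{|\hat r_2|^2}{|K|}\frac{dE}{2\pi}\Big)^{1/2},
\label{stable}
\end{equation}
whenever the right side is finite. The constant does not depend on the
pulse. In particular, eq.~(\ref{q}) has the unique solution
$q=\sqrt f(1+\sqrt f\K\sqrt f)^{-1}\sqrt f e^{-i\Omega t}$, and $\A$ is
continuous in $\omega$ and in $f\in L^1\cap L^\infty$. We also need the
transposed equation
\begin{equation}
(V+\K^T)p=e^{i\omega t},
\label{p}
\end{equation}
where $\K^T$ multiplies by $K(-E)$. The function $p(-t)$ solves
eq.~(\ref{q}) for the reversed pulse at incident energy $\omega$, so
the same estimates apply to $\|\bar p\|$.

We begin with the frozen approximation. Let $h_E\equiv f/[1+K(E)f]$, and
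let $N$ be the total variation of $f/(1+f)$. A pulse with a single hump
has $N\leq2$, however high or short it is. Since
$|1+Kf|\geq c(1+|K|f)$, the total variation and the maximum modulus of
$h_E$ are at most $CN$ for $E$ in the window.

The trial function $q_0=h_\Omega e^{-i\Omega t}$ leaves the residual
$r\equiv(V+\K)(q-q_0)=[K(\Omega)-\K]q_0$. Integration by parts gives
\[
\hat r(\Omega+\sigma)=-iD(\sigma)\int e^{i\sigma t}dh_\Omega(t),\qquad
D(\sigma)\equiv\frac{K(\Omega+\sigma)-K(\Omega)}{\sigma}.
\]
By eq.~(\ref{K}), $|D(\sigma)|^2/|K(\Omega+\sigma)|$ is bounded and is
$O(|\sigma|^{-3/2})$, so $\int|\hat r|^2/|K|\leq CN^2$. Moreover, $D$
and $D'$ belong to $L^{3/2}$. By the Hausdorff--Young inequality the
inverse transform $\check D$ satisfies $(1+|t|)\check D\in L^3$, and by
H\"older's inequality $\check D\in L^1$. Thus $\int|r|\,dt\leq CN$. The
same calculation for $p_0=h_\omega e^{i\omega t}$, together with
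eq.~(\ref{stable}), gives $\|\bar p-\bar p_0\|\leq CN$.

Now eq.~(\ref{p}) yields the identity behind Schwinger's variational
principle \cite{LS},
\[
\A(\omega)-\hat q_0(\omega)=\int p\,r\,dt
=\int p_0\,r\,dt+\int(p-p_0)\,r\,dt .
\]
The first term is at most $\sup|h_\omega|\int|r|$. The second is at most
$\|\bar p-\bar p_0\|(\int|\hat r|^2/|K|)^{1/2}$. Therefore
\begin{equation}
\left|\A(\omega)-\int\frac{f(t)\,e^{i\nu t}}{1+K(\Omega)f(t)}\,dt\right|
\leq CN^2 ,
\label{uniform}
\end{equation}
\emph{where $C$ depends only on the barrier and the window}. The
central fringes of the integral are as large as the time for which the
passage is closed. Freezing thus describes them whenever that time is
long, even if the switching is abrupt. The slowness condition
$(U_0-\Omega)\tau\gg1$ of ref.~\cite{Granot} is not needed for this.

To see which pulses produce zeros, write $f=\lambda g(t/\tau)$, where
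$g(\xi)$ is even, continuous and non-increasing in $|\xi|$, with
$g(0)=1$. Define
\begin{equation}
v\equiv\frac1g,\qquad\Lambda\equiv\lambda|K(\Omega)|,\qquad
R_\Lambda(s)\equiv\int\frac{e^{is\xi}\,d\xi}{v(\xi)+\Lambda}.
\end{equation}
Since $|v+\Lambda e^{i\theta}|\geq(v+\Lambda)\cos(\theta/2)$,
eq.~(\ref{uniform}) gives
\begin{equation}
\left|\frac{\A(\omega)}{\lambda\tau}-R_\Lambda(\nu\tau)\right|
\leq2R_\Lambda(0)\tan\frac{\theta(\Omega)}2+\frac{CN^2}{\lambda\tau}.
\label{opaque}
\end{equation}
(This inequality uses neither the symmetry nor the monotonicity of
$g$.) Up to a factor, the real function $R_\Lambda$ is the amplitude
studied in ref.~\cite{Granot}, and its zeros are the forbidden levels
of that work.

Suppose that $R_{\Lambda'}\geq0$ everywhere. As the non-negative
transform of a bounded continuous integrable function, it is then
integrable. For $0<\Lambda<\Lambda'$ the series
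\[
\frac1{v+\Lambda}=\sum_{m\geq0}
\frac{(\Lambda'-\Lambda)^m}{(v+\Lambda')^{m+1}}
\]
converges in $L^1$. It expresses $R_\Lambda$ as a sum of all
convolution powers of $R_{\Lambda'}$, with positive coefficients.
Because $R_{\Lambda'}>0$ near $s=0$, a high enough power is positive at
any given $s$. Let $\Lambda_c$ be the supremum of all such $\Lambda'$,
or zero if there are none. We conclude that \emph{every pulse shape has
a sharp threshold $\Lambda_c\in[0,\infty]$: $R_\Lambda$ has no zero for
$0<\Lambda<\Lambda_c$, and it changes sign for every
$\Lambda>\Lambda_c$}.

It remains to decide when $\Lambda_c$ is infinite. We use the theorems
of Schoenberg and L\'evy--Khintchine \cite{Schoenberg}. For a real,
even, continuous $v$ with $v(0)=1$, they state that the following are
equivalent: (i) $\sum a_ja_lv(\xi_j-\xi_l)\leq0$ for all finite real
families with $\sum a_j=0$; (ii) $e^{-uv}$ is positive definite for
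every $u>0$; (iii)
\begin{equation}
\frac1{g(\xi)}=v(\xi)=1+B\xi^2+\int_0^\infty(1-\cos k\xi)\,d\mu(k),
\label{LK}
\end{equation}
with $B\geq0$, $\mu\geq0$ and $\int\min(1,k^2)\,d\mu<\infty$.

If $\Lambda_c=\infty$, each $1/(v+\Lambda)$ is positive definite. Then
$\Lambda-\Lambda^2/(v+\Lambda)$ satisfies the inequality in (i), and so
does its limit $v$ as $\Lambda\to\infty$. Conversely, (ii) makes
$1/(v+\Lambda)=\int_0^\infty e^{-u(v+\Lambda)}du$ positive definite,
and $R_\Lambda\geq0$ by Bochner's theorem. (This step is familiar from
the theory of geometric infinite divisibility \cite{Klebanov}.) Hence
\emph{forbidden levels appear in $R_\Lambda$ at all sufficiently large
strengths if and only if $1/g$ is not of the form (\ref{LK})}.

The right side of eq.~(\ref{LK}) is $O(\xi^2)$ at infinity. Decay
faster than $t^{-2}$, even along a single sequence of times, is
therefore \emph{sufficient}. A more useful test needs only two
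instants. If $R_\Lambda\geq0$, Fourier inversion and the inequality
$1-\cos mu\leq m^2(1-\cos u)$ give
\[
\frac{d(m\xi)}{1+\Lambda+d(m\xi)}\leq
\frac{m^2d(\xi)}{1+\Lambda+d(\xi)},\qquad d\equiv v-1,
\]
for every integer $m$. So whenever $d(m\xi)>m^2d(\xi)$,
\begin{equation}
\Lambda_c\leq\max\left\{0,\
\frac{(m^2-1)\,d(\xi)\,d(m\xi)}{d(m\xi)-m^2d(\xi)}-1\right\}.
\label{test}
\end{equation}

For example, let the top of the pulse be flat, $d(\xi)=o(\xi^2)$ as
$\xi\to0$. Letting $m\to\infty$ at fixed $m\xi$ gives $\Lambda_c=0$.
Thus
\begin{equation}
g(\xi)=(1+\xi^4)^{-n/4},\qquad 1<n\leq2,
\label{slow}
\end{equation}
has forbidden levels at every strength, although it decays only as
$|t|^{-n}$. The zeros need not be present in the spectrum of the pulse
itself. The shape $g={\rm sech}\,\xi$ has
$R_\Lambda=2\pi\sin(\gamma s)/(\sinh\gamma\,\sinh\pi s)$ with
$\cosh\gamma=\Lambda$, so $\Lambda_c=1$. It satisfies
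$d(2)>4d(1)$, and so does
$(1-a)\,{\rm sech}\,\xi+a/(1+|\xi|^n)$ for small $a>0$. For $1<n\leq2$
this last pulse has a slow tail, a positive Fourier transform (see
below) and a finite threshold.

What the tail does control is the central fringes at large strength.
Suppose that $g(\xi y)/g(y)\to\xi^{-n}$ as $y\to\infty$ for each
$\xi>0$, with $1<n\leq\infty$. Define $T>0$ by $|K(\Omega)|f(T)=1$. For
any barrier and any fixed $\tau$, eq.~(\ref{uniform}) gives
\begin{equation}
\lim_{\lambda\to\infty}\frac{|K(\Omega)|}{T}\,
\A\Big(\Omega+\frac sT\Big)
=\int\frac{e^{is\xi}\,d\xi}{|\xi|^n+e^{i\theta(\Omega)}} .
\label{central}
\end{equation}
Dominated convergence applies because $g$ is monotone and
$g(2y)/g(y)$ has a limit smaller than $1/2$. At $\theta=0$ and finite
$n$ the integral is a rescaled $R_\Lambda$ for $v=1+|\xi|^n$. This $v$
has the form (\ref{LK}) if $n\leq2$, and the integral is then Linnik's
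positive density \cite{Linnik}. If $n>2$ the top is flat and the
integral changes sign. This is the sense in which the $t^{-2}$ rule
holds. For $n=\infty$, which covers all pulses $\exp(-|\xi|^m)$, the
limit is $2e^{-i\theta}\sin s/s$. The central dips then lie at nonzero
integer multiples of $\pi/T$, and the barrier need not be opaque.

So far the zeros belong to a limiting amplitude. The exact amplitude is
complex, so an exact zero imposes two real conditions. A slight skew of
the pulse supplies the second parameter. Let $\Lambda>\Lambda_c$, and
choose $s_1,s_2>0$ with $R_\Lambda(s_1)>0>R_\Lambda(s_2)$. Take a
smooth odd $\eta\not\equiv0$ with $\xi\eta\geq0$, supported in
$|\xi|<\pi/\max(s_1,s_2)$, and define $g_\epsilon$ by
\[
\frac1{1/g_\epsilon+\Lambda}=\frac1{v+\Lambda}+\epsilon\eta .
\]
For small $\epsilon_0$ and $|\epsilon|\leq\epsilon_0$ this is a pulse
with the same tails as $g$. Its frozen amplitude is
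$R_\Lambda(s)+i\epsilon\int\eta\sin(s\xi)\,d\xi$, and the last integral
is positive between $s_1$ and $s_2$. So the real part has opposite
signs on the sides $s=s_1,s_2$ of a rectangle, and the imaginary part
has opposite signs on the sides $\epsilon=\pm\epsilon_0$. By the
Poincar\'e--Miranda theorem \cite{Kulpa}, any continuous function with
these signs vanishes in the rectangle. By eq.~(\ref{opaque}), the exact
amplitude has these signs if $\theta(\Omega)$ is small enough and $\tau$
is then taken large enough.

Therefore, \emph{above threshold an arbitrarily small skew produces an
exactly forbidden level of eq.~(\ref{schro}), for every sufficiently
opaque barrier and all sufficiently long pulses}. Applied to
eq.~(\ref{slow}), this shows that decay faster than $t^{-2}$ is not
necessary in the full equation either. Below threshold,
eq.~(\ref{opaque}) excludes zeros from any bounded range of $\nu\tau$
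in the same limits.

For the Lorentzian pulse $f=\lambda/(1+t^2/\tau^2)$ no limit is needed.
Here $\A$ lies in the Sobolev space $H^1$, and eq.~(\ref{q}) reads
\[
-\tau^{-2}\A''+(1+\lambda K)\A=2\pi\lambda\,\delta(E-\Omega).
\]
Suppose that $\A(\omega)=0$. Multiply by $\bar\A$ and integrate over
the half-line that starts at $\omega$ and points away from $\Omega$.
The result is $\int[\tau^{-2}|\A'|^2+(1+\lambda K)|\A|^2]=0$, and
eq.~(\ref{K}) forces $\A=0$ on that half-line. Uniqueness for the
differential equation gives $\A(\Omega)=0$. Integration over the whole
line then gives $\A\equiv0$, which is impossible. \emph{A Lorentzian
pulse forbids no level, whatever the barrier, the strength and the
duration.}

The depth of a dip is hidden in the error term of eq.~(\ref{uniform}).
We now calculate it for strong pulses with exponential tails. From here
on $f=\lambda F(t)$, where $F$ is fixed, $\ln F$ is Lipschitz, and
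\begin{equation}
\begin{aligned}
Fe^{-t/\tau_1}&\to1,& F'/F&\to1/\tau_1&&(t\to-\infty),\\
Fe^{t/\tau_2}&\to1,& F'/F&\to-1/\tau_2&&(t\to+\infty).
\end{aligned}
\label{tails}
\end{equation}
The rise and fall times $\tau_1,\tau_2>0$ are arbitrary, and constants
may now depend on $F$. The pulse of ref.~\cite{Granot} is
$F=e^{-|t|/\tau}$. Near the times $-T_1$ and $T_2$, where
$T_j\equiv\tau_j\ln\lambda$, the function $V$ is close to
\[
V_1=e^{-(t+T_1)/\tau_1}\quad\text{and}\quad V_2=e^{(t-T_2)/\tau_2},
\]
respectively. We solve each edge exactly and then join the solutions.

Multiplication by $e^{\mp t/\tau}$ shifts the energy by $\pm i/\tau$.
A single edge therefore calls for a solution of
\begin{equation}
W(z+i/\tau)=K(z)W(z).
\label{diff}
\end{equation}
Equations of this kind define generalized gamma functions, and we
borrow their use from the theory of exponential functionals
\cite{Webster,Patie}. The phase $\theta$ is bounded and vanishes on the
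negative axis, so it determines $K$ by Schwarz's formula (compare
ref.~\cite{GS}),
\begin{equation}
\ln K(z)=\ln K(-1)+\frac1\pi\int_0^\infty\theta(E)
\Big[\frac1{E-z}-\frac1{E+1}\Big]dE .
\label{schwarz}
\end{equation}
With $\Psi=\Gamma'/\Gamma$ we define, for ${\rm Im}\,z>0$,
\begin{equation}
\ln W(z)=-i\tau z\ln K(-1)+\frac{i\tau}\pi\int_0^\infty\theta(E)
\Big[\Psi\big(i\tau(E-z)\big)-\Psi\big(i\tau(E+1)\big)
+\frac{z+1}{E+1}\Big]dE .
\label{W}
\end{equation}
The bracket is $O(E^{-2})$. The relation $\Psi(y+1)-\Psi(y)=1/y$ and
eq.~(\ref{schwarz}) prove eq.~(\ref{diff}). That equation extends $W$
to the real axis, where it is continuous, free of zeros, and analytic
except at $z=0$.

Two properties of $W$ are needed. The first is its growth. For real
$a$ and $b>0$,
\[
\partial_a\ln|W(a+ib)|=\frac{\tau^2}\pi\int_0^\infty\theta(E)\,
{\rm Re}\,\Psi'\big(\tau b+i\tau(E-a)\big)\,dE .
\]
On ${\rm Re}\,y\geq1/2$ the function ${\rm Re}\,\Psi'(y)$ is bounded and
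harmonic. It is positive there, because its value at $y=1/2+iu$ is
$\pi^2/(2\cosh^2\pi u)$. Its integral along a vertical line is $\pi$.
So the derivative lies between $0$ and $\tau\theta_0$ when
$b\geq1/(2\tau)$. With eqs.~(\ref{K}) and (\ref{diff}) this gives
\begin{equation}
|W(z)|^{\pm1}\leq C(1+|z|)^{1/2}e^{\theta_0\tau|{\rm Re}\,z|},\qquad
0\leq{\rm Im}\,z\leq1/\tau .
\label{growth}
\end{equation}

The second is its modulus on the real axis. Take the real part of
eq.~(\ref{W}) at $z=\omega+i/\tau$, using
${\rm Im}\,\Psi(1+iu)=\frac\pi2\coth\pi u-\frac1{2u}$, and subtract
$\frac12\ln|K(\omega)|$ by means of eq.~(\ref{schwarz}). The terms in
$1/(E-\omega)$ cancel. For the ratio
\begin{equation}
Z_\tau\equiv\frac{\sqrt{K(\omega)}\,W(\omega)}{\sqrt{K(\Omega)}\,W(\Omega)}
\end{equation}
we obtain $|Z_\tau|=e^{-\Delta_\tau}$, where
\begin{equation}
\Delta_\tau=\tau\,{\rm P}\!\int_0^\infty\theta(E)
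\left[\frac1{e^{2\pi\tau(E-\omega)}-1}
-\frac1{e^{2\pi\tau(E-\Omega)}-1}\right]dE
\label{Delta}
\end{equation}
and P denotes the principal value. The weights are Bose functions of
temperature $1/(2\pi\tau)$.

For an incident energy $E>0$, define $u_E(t)$ and $w_E(t)$ by their
transforms,
\begin{equation}
\begin{aligned}
\hat u_E(z)&=\frac{i\pi\tau\,W(z)}{K(E)W(E)\sinh\pi\tau(z-E)},
&&0<{\rm Im}\,z<1/\tau,\\
\hat w_E(z)&=\frac{-i\pi\tau\,W(E)}{W(z+i/\tau)\sinh\pi\tau(z-E)},
&&-1/\tau<{\rm Im}\,z<0 .
\end{aligned}
\label{edges}
\end{equation}
Both decay exponentially along their strips, by eq.~(\ref{growth}) and
$\theta_0<\pi$. For real $z$, eq.~(\ref{diff}) gives
\[
\hat u_E(z+i/\tau-i0)+K(z)\hat u_E(z+i0)
=\frac i{z-E+i0}-\frac i{z-E-i0}=2\pi\delta(z-E),
\]
and similarly for $\hat w_E$. Thus, in the sense of distributions,
\[
(e^{-t/\tau}+\K)u_E=(e^{t/\tau}+\K)w_E=e^{-iEt}.
\]
Let $\zeta$ be a smooth step that rises from $0$ at $t\leq0$ to $1$ at
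$t\geq1$. Subtracting $\zeta(t)e^{-iEt}/K(E)$ from $u_E$, or
$\zeta(-t)e^{-iEt}/K(E)$ from $w_E$, removes the pole at $z=E$ and
leaves a function in $H^2$. In particular $u_E$, $w_E$ and their first
derivatives are bounded.

On the middle lines of the strips, eq.~(\ref{edges}) shows that
$e^{-t/2\tau}u_E$ and $e^{t/2\tau}w_E$ belong to $L^2$. In Parseval's
formula on those lines the variable factors $W$ cancel:
\begin{align}
I_\tau(\omega,\Omega)&\equiv\int w_\omega(-t)\,e^{-t/\tau}u_\Omega(t)\,dt
\nonumber\\
&=\frac{\pi\tau^2W(\omega)}{2K(\Omega)W(\Omega)}
\int\frac{dE}{\cosh\pi\tau(E-\omega)\cosh\pi\tau(E-\Omega)}
=\frac{\pi\tau^2\nu\,Z_\tau}{\sqrt{K(\omega)}\sqrt{K(\Omega)}\,
\sinh\pi\tau\nu}.
\label{I}
\end{align}

We can now join the edges. Put
\[
q_1=e^{i\Omega T_1}u_\Omega(t+T_1),\qquad
q_2=e^{-i\Omega T_2}w_\Omega(t-T_2),\qquad
q_*=e^{-i\Omega t}/K(\Omega),
\]
where $q_j$ is built with $\tau=\tau_j$. Then
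$(V_j+\K)q_j=\K q_*=e^{-i\Omega t}$. With the cutoffs
$\zeta_1=\zeta(-t-T_1/2)$ and $\zeta_2=\zeta(t-T_2/2)$, take the trial
function
\[
\tilde q=\zeta_1q_1+\zeta_2q_2+(1-\zeta_1-\zeta_2)q_*
=q_1+q_2-q_*-y,\qquad y\equiv\sum_j(1-\zeta_j)(q_j-q_*).
\]
Its residual is $(V+\K)(q-\tilde q)=r_1+r_2$, where
\[
r_1=\sum_j\zeta_j(V_j-V)q_j-(1-\zeta_1-\zeta_2)Vq_*,\qquad
r_2=\sum_j(1-\zeta_j)V_jq_j+\K y .
\]
Each of the four contributions to eq.~(\ref{stable}) vanishes as
$\lambda\to\infty$. First, $V/V_j\to1$ uniformly on the support of
$\zeta_j$, while $\int V_j|q_j|^2$ is a finite constant. Second,
$V\leq C(V_1+V_2)$ gives
$\int(1-\zeta_1-\zeta_2)V\,dt=O(\lambda^{-1/2})$. Third,
$(1-\zeta_j)V_jq_j$ is $O(\lambda^{-1/2})$ in $H^1$, which suffices
because $1/|K|\leq C(1+E^2)$. Fourth, $y$ consists of ever more distant
tails of two fixed $L^2$ functions, and $K$ is bounded.

It follows that $\int V|q-\tilde q|^2\to0$, and so
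\begin{equation}
\sqrt V\,q-\sum_j\sqrt{V_j}\,q_j\to0,\qquad
\sqrt V\,p-\sum_j\sqrt{V_j}\,p_j\to0\qquad\text{in }L^2 .
\label{glue}
\end{equation}
The second statement is the first one for the reversed pulse, with
$p_1=e^{-i\omega T_1}w_\omega(-t-T_1)$ and
$p_2=e^{i\omega T_2}u_\omega(T_2-t)$, where $p_j$ is built with
$\tau_j$.

These estimates control $q$ only near the edges, but that is enough.
Delaying the pulse by $s$ multiplies $\A$ by $e^{i\nu s}$ and replaces
$p(t)$ by $e^{i\omega s}p(t-s)$. Equations (\ref{q}) and (\ref{p})
then give
\[
(e^{i\nu s}-1)\A=e^{i\omega s}\int p(t-s)\,[V(t)-V(t-s)]\,q(t)\,dt .
\]
Since $\ln V$ is Lipschitz, we may divide by $s$ and let $s\to0$:
\begin{equation}
i\nu\A=\int p\,V'q\,dt .
\label{ward}
\end{equation}
Insert eq.~(\ref{glue}). The ratio $V'/V$ is bounded, is independent of
$\lambda$, and tends to $-1/\tau_1$ and $1/\tau_2$ at the two ends of
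the time axis. Apart from phases, the edge terms are fixed $L^2$
functions that move to those ends, so the cross terms vanish. What
remains is
\[
i\nu\A=-\frac{e^{-i\nu T_1}}{\tau_1}I_{\tau_1}(\omega,\Omega)
+\frac{e^{i\nu T_2}}{\tau_2}I_{\tau_2}(\Omega,\omega)+o(1).
\]
Hence, \emph{for every barrier, every pulse obeying eq.~(\ref{tails})
and every $\omega\neq\Omega$, the exact amplitude satisfies}
\begin{equation}
\A(\omega)=\frac{\pi}{i\sqrt{K(\omega)}\sqrt{K(\Omega)}}
\left[\frac{\tau_2\,\lambda^{i\nu\tau_2}}{Z_{\tau_2}\sinh\pi\tau_2\nu}
-\frac{\tau_1Z_{\tau_1}\lambda^{-i\nu\tau_1}}{\sinh\pi\tau_1\nu}\right]
+o(1)
\label{main}
\end{equation}
\emph{as $\lambda\to\infty$}. The edge functions depend continuously on
$E$ and $\tau$ in the norms used above. The error is therefore uniform
when $\omega$ ranges over a compact part of the window that excludes
$\Omega$. For the single-humped pulses
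\begin{equation}
F=\frac1{e^{-t/\tau_1}+e^{t/\tau_2}}
\label{family}
\end{equation}
it is also uniform for $\tau_1,\tau_2$ in compact intervals.

When $\tau_1=\tau_2=\tau$, eq.~(\ref{main}) becomes
\begin{equation}
|\A(\omega)|^2=4\pi^2\tau^2\,
\frac{\sin^2(\nu\tau\ln\lambda-\arg Z_\tau)+\sinh^2\Delta_\tau}
{|K(\omega)K(\Omega)|\,\sinh^2\pi\tau\nu}+o(1).
\label{sym}
\end{equation}
The fringes oscillate between two envelopes whose ratio is
$\tanh^2\Delta_\tau$. The two waves are in general unequal even for a
symmetric pulse, and increasing the strength does not equalize them.

For a wide rectangular barrier all of this is explicit. Let
$\omega,\Omega<U_0$, and let $L\to\infty$ in the leading term of
eq.~(\ref{sym}). By eq.~(\ref{rect}), $K\to1/(2\kappa)$ in the upper
half-plane and at real energies below $U_0$. The Poisson integrals of
the bounded functions $\theta(E)$ therefore converge, so $\theta$
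converges weakly to a step of height $\pi/2$ at $E=U_0$. Integration in
eq.~(\ref{W}) then gives
\[
W(z)\propto(i\tau/4)^{-i\tau z/2}\,\Gamma\big(i\tau(U_0-z)\big)^{-1/2}.
\]
The spectrum reaches its lower envelope at the energies that satisfy
\begin{equation}
\nu\tau\ln\frac{\lambda\sqrt\tau}2+\frac12\arg
\frac{\Gamma\big(i\tau(U_0-\omega)\big)}{\Gamma\big(i\tau(U_0-\Omega)\big)}
=j\pi,\qquad j=\pm1,\pm2,\dots,
\label{levels}
\end{equation}
where the argument is continued from zero at $\omega=\Omega$. By
eq.~(\ref{Delta}), the ratio of the envelopes is
\begin{equation}
\tanh^2\Delta_\tau=
\left(\frac{\beta_\Omega-\beta_\omega}{\beta_\Omega+\beta_\omega}\right)^2,
\qquad\beta_E\equiv\sqrt{1-e^{-2\pi\tau(U_0-E)}} .
\label{depth}
\end{equation}
This is positive for every $\omega\neq\Omega$. Thus \emph{the pulse of
ref.~\cite{Granot} has no exactly forbidden level in a given compact
range of positive energies below $U_0$ that excludes $\Omega$, once the
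barrier is wide enough and the pulse is then made strong enough}. For
slow switching the ratio is exponentially small, so the levels look
empty. For fast switching it tends to
$[(\kappa_\Omega-\kappa_\omega)/(\kappa_\Omega+\kappa_\omega)]^2$.

Unequal rise and fall times can restore the balance. Fix any barrier
and any $\omega\neq\Omega$. The moduli of the closing and reopening
terms in the bracket of eq.~(\ref{main}) are $m_-(\tau_1)$ and
$m_+(\tau_2)$, where
$m_\pm(\tau)=\tau e^{\pm\Delta_\tau}/\sinh\pi\tau|\nu|$. In
eq.~(\ref{Delta}), write $1/(e^y-1)$ as the odd function
${\rm sgn}(y)/(e^{|y|}-1)$ minus the indicator of $y<0$. Since $\theta$
is bounded, and smooth near $\omega$ and $\Omega$, this gives
\[
\Delta_\tau=-\tau\int_\Omega^\omega\theta(E)\,dE+O(1/\tau)
\qquad(\tau\to\infty).
\]
Because $\theta_0<\pi$, both $m_\pm$ tend to zero. Starting from any
$\tau'>0$, we can therefore choose $\tau_2$ with
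$m_+(\tau_2)<m_-(\tau')/2$, and then $\tau''>\tau'$ with
$m_-(\tau'')<m_+(\tau_2)/2$.

For the pulses (\ref{family}), the exact amplitude divided by the
reopening term equals
\[
1-\frac{m_-(\tau_1)}{m_+(\tau_2)}\,e^{i\alpha}+o(1),\qquad
\alpha=\arg(Z_{\tau_1}Z_{\tau_2})-\nu(\tau_1+\tau_2)\ln\lambda .
\]
Use $\tau_1$ and $\alpha$ as coordinates, and consider the rectangle
$\tau'\leq\tau_1\leq\tau''$, $|\alpha-2\pi l|\leq\pi/4$. Here $l$ is an
integer with $-l/\nu$ large, so that $\lambda$ is large throughout. The
real part is negative at $\tau_1=\tau'$ and positive at
$\tau_1=\tau''$. The imaginary part has opposite signs on the other two
sides. The Poincar\'e--Miranda theorem gives a zero in each such
rectangle. Consequently, \emph{for any barrier and any two different
positive energies $\Omega$ and $\omega$, there are arbitrarily strong
pulses (\ref{family}) for which the transition $\Omega\to\omega$ is
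exactly forbidden}.

These results concern a single repulsive point scatterer in one
dimension. The constant in eq.~(\ref{uniform}) may grow with the width
of the barrier, and we have given no rate for the remainder in
eq.~(\ref{main}). The limits must therefore be taken in the order
stated.

In summary, the frozen amplitude differs from the exact one by a
bounded amount for all single-humped pulses. For a symmetric pulse and
an opaque barrier it acquires zeros above a sharp threshold, which is
finite if and only if the reciprocal pulse is not of the
L\'evy--Khintchine form (\ref{LK}). Decay faster than $t^{-2}$ is
sufficient for this, but the full equation has exact zeros for slower
decay as well. For strong exponential pulses, eq.~(\ref{main}) gives
the spectrum at any switching time. A symmetric pulse leaves the
residual activation (\ref{depth}) under a wide barrier, whereas a
suitable choice of rise time, fall time and strength empties any chosen
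level completely.

\end{document}
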